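\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}
\newcommand{\ov}{\overline}
\newcommand{\Real}{\mathrm{Re}\,}

\begin{document}

\title{Maximal suppression of same sign top pair production \\
by Higgs bosons in leptophobic $\bm{U(1)'}$ flavor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
In leptophobic $U(1)'$ flavor models, Higgs bosons interfere with a flavor
changing $Z'$ in $uu\to tt$, and this has been used to relax the same sign top
constraint. We determine how far the cancellation can go. For any number of
neutral color-singlet scalars, with arbitrary masses and complex Yukawa
couplings, the tree-level cross section is at least the $Z'$-only cross section
divided by $3+3\rho/2+9\rho^2/32$, where $\rho=m_t^2/m_{Z'}^2$. This holds for
every $Z'$ mass, parton luminosity and lower cut on the top transverse momentum.
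The factor is optimal, since one scalar attains it at threshold. It equals $5.7$
for $m_{Z'}=145$ GeV. We also obtain the exact infimum over all such scalar
sectors for a given luminosity.
\end{abstract}

\maketitle

The top forward-backward asymmetry ($A_{\rm FB}$) measured at the Tevatron drew
attention to a light $Z'$ with a large $u_R$-$t_R$ coupling \cite{JMPW}. Such a
boson also mediates the same sign top pair production $uu\to tt$
\cite{Berger,ASPV}, and early LHC data excluded the original proposal
\cite{CMS11}. Ko, Omura and Yu then built anomaly-free $U(1)'$ models in which
extra Higgs doublets generate the up-type quark masses \cite{KOY,KOY2}. They
found numerically that a scalar $h$ and a pseudoscalar $a$ can cancel part of
the $Z'$ amplitude. With $m_{Z'}=145$ GeV, this kept $\sigma(tt)$ below the limit
of that time, 17 pb, while accommodating $A_{\rm FB}$ and the CDF $Wjj$ excess.

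Both anomalies have since faded. The combined Tevatron value
$A_{\rm FB}=0.128\pm0.025$ \cite{Tev} agrees with the standard model prediction
$0.095\pm0.007$ \cite{CFM}, and the $Wjj$ excess is absent from the full CDF data
\cite{CDF14}. The cancellation still matters, because it is a loophole in the
$tt$ limits on a flavor changing $Z'$. These limits are derived for one mediator
at a time \cite{Ebadi,Cho,Huang}, and Ref.~\cite{Cho} notes that the omitted
Higgs bosons could relax them. The closest study of this effect is
Ref.~\cite{KOY3}, where scans with up to three neutral Higgs bosons found points
with $\sigma(tt)<1$ pb. Complete cancellation is known to occur between a
degenerate scalar and pseudoscalar (see, e.g., Ref.~\cite{CHS}), and between the
two components of a complex vector \cite{JPW}. To our knowledge, it has not been
determined how much of a vector amplitude a general scalar sector can remove.

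In this article we answer that question at tree level. Let $\sigma_{Z'}$ be the
$uu\to tt$ cross section from $Z'$ exchange alone. We prove that, with any set of
neutral color-singlet scalars added,
\begin{equation}
\sigma(tt)\ \ge\ \frac{\sigma_{Z'}}{R},\qquad
R=3+\frac32\,\rho+\frac{9}{32}\,\rho^2 ,
\label{main}
\end{equation}
where $\rho=m_t^2/m_{Z'}^2$. The inequality holds at each partonic energy, so it
is independent of the parton densities. For no $Z'$ mass can $R$ be replaced by a
smaller number.

We begin with the couplings and the spin amplitudes, and then prove
Eq.~(\ref{main}). Next we find the scalar sectors that give the largest
suppression, and apply the bound to published LHC searches. Colored scalars are
discussed at the end.

In the models of Refs.~\cite{KOY,KOY2}, the right-handed up-type quarks carry
flavor dependent $U(1)'$ charges. The Higgs sector depends on these charges, and
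we leave it arbitrary. The fermions that cancel the anomalies are not exchanged
in $uu\to tt$ at tree level. In the mass basis, the relevant interactions are
\begin{align}
{\cal L}={}& g\,Z'_\mu\,\ov{t_R}\gamma^\mu u_R \nonumber\\
&-\sum_k \phi_k\big(Y_k\,\ov{t_L}u_R+\tilde Y_k\,\ov{t_R}u_L\big)+{\rm h.c.}
\label{lag}
\end{align}
Here the $\phi_k$ are any finite number of real color-singlet scalars of masses
$m_k$, and $Y_k$, $\tilde Y_k$ are any complex numbers. We make $g$ real by
rephasing the up quark, and define $\alpha_x=g^2/(4\pi)$. The case studied in
Ref.~\cite{KOY} has $Y_h=Y_{tu}$ and $Y_a=-iY^a_{tu}$.

We write $m=m_t$ and $M=m_{Z'}$, and neglect the up quark mass. Different initial
helicities do not interfere, and the $Z'$ acts only on $u_Ru_R$. It is therefore
enough to bound the contribution of $u_Ru_R$, which we call $\sigma$. The
couplings $\tilde Y_k$ and initial charm quarks can only add to $\sigma(tt)$.

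Let $E=\sqrt{\hat s}/2$, let $\beta$ and $\theta$ be the top velocity and
scattering angle in the partonic center-of-momentum frame, and put
$y=\beta\cos\theta$. Then $m^2-\hat t=2E^2(1-y)$ and $m^2-\hat u=2E^2(1+y)$, and
both $\hat t$ and $\hat u$ are negative. The amplitude for $u_1u_2\to t_3t_4$ is
\begin{align}
-{\cal M}={}&\delta_{31}\delta_{42}\Big[
V(\hat t)\,(\bar u_3\gamma^\mu P_Ru_1)(\bar u_4\gamma_\mu P_Ru_2)\nonumber\\
&+S(\hat t)\,(\bar u_3P_Ru_1)(\bar u_4P_Ru_2)\Big]-(1\leftrightarrow2),
\end{align}
where the $\delta$'s act on color and
\begin{equation}
V(\hat t)=\frac{g^2}{M^2-\hat t},\qquad
S(\hat t)=\rho V(\hat t)-\sum_k\frac{Y_k^2}{m_k^2-\hat t}.
\label{VS}
\end{equation}
The term $\rho V$ comes from the longitudinal part of the $Z'$ propagator. Thus
the whole scalar sector enters through one complex function $S$. We abbreviate
$V_t=V(\hat t)$, $V_u=V(\hat u)$, and similarly for $S$.

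In the Weyl basis we take the incoming right-handed spinors to be
$\sqrt{2E}\,(1,0)$ and $\sqrt{2E}\,(0,1)$. The top spinors are
$(\sqrt{p\cdot\sigma}\,\chi,\sqrt{p\cdot\bar\sigma}\,\chi)$, with
$\chi_\uparrow=(c,s)$ and $\chi_\downarrow=(-s,c)$ for both tops, where
$c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. Only the three spin states
$|\!\uparrow\downarrow\rangle$, $-|\!\downarrow\uparrow\rangle$ and
$(|\!\uparrow\uparrow\rangle-|\!\downarrow\downarrow\rangle)/\sqrt2$ occur. In
this basis, the identity
$(\sigma^\mu)_{ij}(\sigma_\mu)_{kl}=2\epsilon_{ik}\epsilon_{jl}$ gives
\begin{gather}
-{\cal M}=2E^2\big(\delta_{31}\delta_{42}\bm X_t+\delta_{32}\delta_{41}\bm X_u\big),
\nonumber\\
\bm X_t=V_t\bm a+S_t\bm b_t,\qquad \bm X_u=V_u\bm a+S_u\bm b_u,
\label{X}
\end{gather}
with
\begin{align}
\bm a&=2\,(1+\beta,\ 1-\beta,\ 0),\nonumber\\
\bm b_t&=\big((1-\beta)c^2,\ (1+\beta)s^2,\ \sqrt{2-2\beta^2}\,sc\big),\nonumber\\
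\bm b_u&=\big((1-\beta)s^2,\ (1+\beta)c^2,\ -\sqrt{2-2\beta^2}\,sc\big).
\end{align}
The scalar products of these vectors are
\begin{gather}
\bm a^2=8(1+\beta^2),\qquad \bm a\cdot\bm b_{t,u}=2(1-\beta^2),\nonumber\\
\bm b_{t,u}^2=(1\mp y)^2,\qquad \bm b_t\cdot\bm b_u=\beta^2-y^2 .
\label{gram}
\end{gather}

After averaging over the initial spins and colors, and including the factor $1/2$
for identical tops, we have $d\hat\sigma/dy=E^2F/(256\pi)$, where
\begin{align}
F&=|\bm X_t|^2+|\bm X_u|^2+\tfrac23\Real \bm X_t^*\cdot\bm X_u\nonumber\\
&=8(1+\beta^2)N+4(1-\beta^2)\Real(S_tw_t+S_uw_u)+Q[S].
\label{F}
\end{align}
Here we have defined
\begin{align}
N={}&V_t^2+V_u^2+\tfrac23V_tV_u,\nonumber\\
w_t={}&V_t+\tfrac13V_u,\qquad w_u=V_u+\tfrac13V_t,\nonumber\\
Q[S]={}&(1-y)^2|S_t|^2+(1+y)^2|S_u|^2\nonumber\\
&+\tfrac23(\beta^2-y^2)\Real S_t^*S_u .
\end{align}
Without scalars $S=\rho V$, and $F$ reduces to
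\begin{equation}
F_{Z'}=\big[(8+4\rho)(1-\beta^2)+16\beta^2\big]N+\rho^2Q[V].
\label{FZ}
\end{equation}

Now we prove Eq.~(\ref{main}). Fix $\hat s$ and write
$\langle h\rangle=\int_{-\beta}^{\beta}\varepsilon(y)h(y)\,dy$, where
$\varepsilon\ge0$ is any even weight that does not increase with $|y|$. The
choice $\varepsilon=1$ gives the total cross section. Since
$p_T^2=E^2(\beta^2-y^2)$, any lower cut on $p_T$ is also of this form. We will
show that $\langle F_{Z'}\rangle\le R\,\langle F\rangle$. Integration against any
non-negative parton luminosity then gives Eq.~(\ref{main}).

The first step removes the scalars. Let $r=(1+y)/(1-y)$. We have
$(1\pm y)^2=(1-y^2)r^{\pm1}$ and $2|S_tS_u|\le|S_t|^2/r+r|S_u|^2$, so that
\begin{equation}
Q[S]\ge(1-\beta^2)\big(|S_t|^2/r+r|S_u|^2\big).
\end{equation}
We insert this in Eq.~(\ref{F}) and complete the squares in $S_t$ and $S_u$. For
every $S$, the result is
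\begin{equation}
F\ge F_0\equiv8(1+\beta^2)N-4(1-\beta^2)\big(rw_t^2+w_u^2/r\big).
\label{F0}
\end{equation}

The second step controls the $\rho^2$ term in Eq.~(\ref{FZ}). Write
$1\pm\beta^2=(1\pm y^2)\pm(\beta^2-y^2)$, and use $N-w_t^2=\frac89V_u^2$ and
$N-w_u^2=\frac89V_t^2$. This gives the identity
\begin{align}
F_0={}&\tfrac{32}{9}\big[(1-y)^2V_t^2+(1+y)^2V_u^2\big]\nonumber\\
&+(\beta^2-y^2)\big[8N+4rw_t^2+4w_u^2/r\big].
\label{id}
\end{align}
Since $8N\ge\frac{64}{27}V_tV_u$, at every point of phase space
\begin{equation}
Q[V]\le\tfrac{9}{32}F_0 .
\label{step2}
\end{equation}

The third step compares $F_0$ with $N$. This requires the angular integration,
because $F_0/N$ can be very small in the forward direction. Define
\begin{equation}
\omega(y)=(1-\beta^2)\frac{1+y}{1-y},\qquad
\bar\omega[h]=\frac{\langle\omega h\rangle}{\langle h\rangle}
\end{equation}
for positive functions $h$. We use Chebyshev's integral inequality, which says
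that a non-decreasing and a non-increasing function have non-positive covariance
with respect to any positive weight. It has two consequences.

(i) If $h_1/h_2$ is non-increasing in $y$, then
$\bar\omega[h_1]\le\bar\omega[h_2]$, because $\omega$ is increasing.

(ii) If $h$ is non-decreasing, then $\bar\omega[h]$ is largest for
$\varepsilon=1$. To see this, fold the integrals onto $0\le y\le\beta$. Then
$\bar\omega[h]$ is the mean, with weight $\varepsilon(y)[h(y)+h(-y)]$, of
\begin{equation}
\frac{1-\beta^2}{1-y^2}\left[1+y^2+2y\,\frac{h(y)-h(-y)}{h(y)+h(-y)}\right].
\end{equation}
This function is non-decreasing, whereas $\varepsilon$ is non-increasing.

For $\varepsilon=1$ the means that we need can be computed exactly. At fixed
$\hat s$, a propagator $1/(M_0^2-\hat t)$ is proportional to
\begin{equation}
P_q=\frac{1}{1-y-q(y-\beta^2)},\qquad q=\frac{m^2-M_0^2}{m^2+M_0^2}.
\end{equation}
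It is non-decreasing in $y$, and its limit $P_{-1}$ is constant. The variable
$\xi=(y-\beta^2)/(1-y)$ runs over $[-\beta,\beta]$ and satisfies
\begin{equation}
\omega=1+\beta^2+2\xi,\qquad P_q^2\,dy=\frac{d\xi}{(1-\beta^2)(1-q\xi)^2}.
\end{equation}
Expanding in $q\xi$ and using (ii), we find
\begin{gather}
\bar\omega[P_q^2]\le\Omega_q\equiv1+\beta^2+2q\beta^2f(q^2\beta^2),
\label{Omega}\\
f(z)=\sum_{n\ge0}\frac{2z^n}{(2n+1)(2n+3)} .\nonumber
\end{gather}
The function $f$ increases on $[0,1]$, and $f(1)=1$.

From here on we choose $M_0=\min(M,m/\sqrt2)$, so that
\begin{equation}
q\ge\frac13,\qquad 1-q=\min\Big(\frac23,\ \frac{2}{1+\rho}\Big).
\label{q}
\end{equation}
Since $M\ge M_0$, the ratios $V_t^2/P_q^2$ and $V_t/P_q^2$ are non-increasing in
$y$. So is $V_u$. By (i) and Eq.~(\ref{Omega}),
\begin{equation}
\bar\omega[V_t^2],\ \bar\omega[V_t]\le\Omega_q,\qquad
\bar\omega[V_u^2],\ \bar\omega[V_u]\le\Omega_{-1}.
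\end{equation}
Moreover, $V_tV_u$ is proportional to $V_t+V_u$, because $\hat t+\hat u$ is
fixed, and $\langle V_t\rangle=\langle V_u\rangle$. Hence
$\bar\omega[V_tV_u]\le(\Omega_q+\Omega_{-1})/2$.

Put $I=\langle V_t^2\rangle=\langle V_u^2\rangle$ and
$J=\langle V_tV_u\rangle\le I$, so that $\langle N\rangle=2(I+J/3)$. With
$K=\Omega_q+\Omega_{-1}/3$, these estimates give
\begin{align}
\langle\omega w_t^2\rangle
&\le I\big(\Omega_q+\tfrac19\Omega_{-1}\big)+\tfrac13J\big(\Omega_q+\Omega_{-1}\big)
\nonumber\\
&=\tfrac12K\langle N\rangle-\tfrac29\Omega_{-1}(I-J)\ \le\ \tfrac12K\langle N\rangle .
\end{align}
Since $q\ge1/3$ and $f(q^2\beta^2)\le f(\beta^2)\le1$, we also have
\begin{align}
K&=\tfrac43(1+\beta^2)+2\beta^2\big[qf(q^2\beta^2)-\tfrac13f(\beta^2)\big]\nonumber\\
&\le\tfrac43(1+\beta^2)+2\beta^2\big(q-\tfrac13\big).
\end{align}
By the symmetry $y\to-y$, Eq.~(\ref{F0}) implies
$\langle F_0\rangle=8(1+\beta^2)\langle N\rangle-8\langle\omega w_t^2\rangle$.
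Therefore
\begin{equation}
\langle F_0\rangle\ge\big[\tfrac83(1-\beta^2)+8(1-q)\beta^2\big]\langle N\rangle .
\label{step3}
\end{equation}

It remains to combine the three steps. Equation~(\ref{q}) gives
$(3+\frac32\rho)(1-q)\ge2$. By Eq.~(\ref{step3}), the first term of
Eq.~(\ref{FZ}) thus contributes at most $(3+\frac32\rho)\langle F_0\rangle$ to
$\langle F_{Z'}\rangle$. By Eq.~(\ref{step2}), the second contributes at most
$\frac{9}{32}\rho^2\langle F_0\rangle$. We conclude that
\begin{equation}
\langle F_{Z'}\rangle\le R\,\langle F_0\rangle\le R\,\langle F\rangle ,
\end{equation}
which proves Eq.~(\ref{main}).

The proof gives slightly more. Equation~(\ref{F0}) holds for any real $V$, and
Eq.~(\ref{id}) shows that $F_0$ increases with $V_t,V_u\ge0$. So Eq.~(\ref{main}),
with $\sigma_{Z'}$ and $R$ evaluated at $(g,M)$, is valid whenever the true
vector exchange satisfies $V(\hat t)\ge g^2/(M^2-\hat t)$. In particular, the
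bound computed at mass $M$ applies to every lighter $Z'$ with the same coupling.
It also survives the $Z$-$Z'$ mixing induced by $U(1)'$-charged doublets. In that
case both mass eigenstates couple to the current $\ov{t_R}\gamma^\mu u_R$ with
real coefficients. The $Z$ adds a positive term to $V$, and its longitudinal part
only changes $S$.

Next we show that $R$ is optimal. At threshold $\hat t=\hat u=-m^2$, and
Eq.~(\ref{F}) becomes
\begin{equation}
F=\tfrac{64}{9}V^2+2\,\big|S+\tfrac83V\big|^2,\qquad F_{Z'}=\tfrac{64}{9}RV^2 .
\label{thr}
\end{equation}
The ratio $\hat\sigma/\hat\sigma_{Z'}$ therefore tends to $1/R$ as $\beta\to0$
exactly when
\begin{equation}
\sum_k\frac{Y_k^2}{m_k^2+m^2}=\Big(\rho+\frac83\Big)\frac{g^2}{M^2+m^2}.
\label{opt}
\end{equation}
One scalar with a real coupling satisfies this condition, for any $M$. Color
explains the remainder in Eq.~(\ref{thr}). At threshold the $Z'$ produces the top
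pair only in a color sextet. A scalar that cancels this amplitude also produces
the antitriplet.

As an example, take the reference point of Ref.~\cite{KOY}: $m=173$ GeV,
$M=145$ GeV, $m_h=180$ GeV, $m_a=300$ GeV, $\alpha_x=0.01$, $Y_{tu}=1$ and
$Y^a_{tu}=1.1$. It has $S=-0.99\,V$ at threshold, and Eq.~(\ref{thr}) gives a
suppression by a factor $3.2$. With the same masses and $\alpha_x$, the couplings
$Y_{tu}=1.056$ and $Y^a_{tu}=0.968$ solve Eq.~(\ref{opt}) and raise this factor
to its maximum, $R=5.7$. These couplings also satisfy $\sum_kY_k^2=\rho g^2$.
That relation holds when the Yukawa couplings come from Higgs doublets and
$Z$-$Z'$ mixing is neglected, since the squared couplings of the real and
imaginary part of each neutral field cancel once the Goldstone mode is counted.

The factor $R$ is the best one that is valid for all luminosities. For a given
luminosity the optimum can also be found exactly. Write $\sigma=\int d\mu\,F$,
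where the positive measure $d\mu$ on $(\hat s,y)$ is even in $y$ and has compact
support. On functions of $\hat t$, define a scalar product, a vector $j$ and an
operator $T$ by
\begin{align}
(S',S)&=\int d\mu\,(1-y)^2S_t'^*S_t,\nonumber\\
(j,S)&=2\int d\mu\,(1-\beta^2)\,w_tS_t,\nonumber\\
(S',TS)&=\frac13\int d\mu\,(\beta^2-y^2)S_t'^*S_u .
\end{align}
The operator $T$ is Hermitian by the symmetry $y\to-y$. Since
$\beta^2-y^2\le(1-y)(1+y)$, the Cauchy-Schwarz inequality gives $\|T\|\le1/3$.
Equation~(\ref{F}) now reads
\begin{equation}
\sigma=\sigma_V+4\,\Real(j,S)+2\big(S,(1+T)S\big),
\end{equation}
with $\sigma_V=8\int d\mu\,(1+\beta^2)N$. This is minimized by
$S=-(1+T)^{-1}j$, and we obtain
\begin{equation}
\inf_{\rm scalars}\sigma=\sigma_V-2\sum_{n\ge0}(-1)^n\,(j,T^nj).
\label{inf}
\end{equation}
The $n$th term of the sum is at most $3^{-n}\|j\|^2$ in magnitude.

To justify the equality in Eq.~(\ref{inf}), we must check that scalar sectors
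come arbitrarily close to the minimizer. The residues $Y_k^2$ in Eq.~(\ref{VS})
are arbitrary complex numbers. Finite differences in $m_k^2$ approximate every
power $(m_0^2-\hat t)^{-n}$, $n\ge1$, uniformly on the compact range of $\hat t$.
By the Stone-Weierstrass theorem these powers span a dense subspace, as required.
The approximation may need large couplings, and imposing perturbativity can only
raise the infimum.

We now turn to the LHC data. Equation~(\ref{main}) holds for the number of
selected events if the efficiency is independent of the top spins and does not
decrease with $p_T$ at fixed $\hat s$. Under this assumption, scalars can weaken
a $Z'$-only limit on $g$ by at most a factor $R^{1/4}$. This is $1.55$ for
$M=145$ GeV and $1.32$ for a very heavy $Z'$. The numbers in the next paragraph
are estimates, which rest on this assumption and on rounded published values.

For $M=150$ GeV and $g^2/M^2=1$ TeV$^{-2}$, ATLAS expected $3.0$ events in
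$1.04$ fb$^{-1}$ at 7 TeV, with an efficiency of about $0.8\%$ (Tables 1 and 6 of
Ref.~\cite{ATLAS12}). This corresponds to
$\sigma_{Z'}\approx11\ {\rm pb}\times(\alpha_x/0.01)^2$. Since $R=5.5$ at this
mass, every model with $M\le150$ GeV has
\begin{equation}
\sigma(tt)\gtrsim2\ {\rm pb}\times(\alpha_x/0.01)^2
\label{floor}
\end{equation}
at 7 TeV, whatever its Higgs sector. The CMS limit of $0.61$ pb \cite{CMS12} then
gives $\alpha_x\lesssim6\times10^{-3}$. At 13 TeV the $uu$ luminosity is larger,
and ATLAS finds $\sigma(tt)<1.6$ fb for contact interactions \cite{ATLAS24}. If
the acceptance for a light $Z'$ is a fraction $\kappa$ of that for a contact
interaction, Eq.~(\ref{floor}) gives
$\alpha_x\lesssim3\times10^{-4}\,\kappa^{-1/2}$. Thus the values $\alpha_x=0.01$
and $0.012$ used in Ref.~\cite{KOY} cannot be rescued by adding Higgs bosons or
by tuning their masses and phases.

Finally, we ask what remains true if color-octet scalars are exchanged as well.
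Then $\bm X_t$ and $\bm X_u$ in Eq.~(\ref{X}) each receive arbitrary multiples of
both $\bm b_t$ and $\bm b_u$. At threshold $\bm b_t+\bm b_u=\bm a/2$, so the
cancellation can be complete. The color-singlet assumption is therefore necessary
for Eq.~(\ref{main}). However, no scalar exchange in the $t$ or $u$ channel
produces the spin state $\bm n$ orthogonal to $\bm b_t$ and $\bm b_u$. From
Eq.~(\ref{gram}),
\begin{equation}
(\bm a\cdot\bm n)^2=\frac{32(\beta^2-y^2)}{1+\beta^2-2y^2}
=\frac{32\,p_T^2}{m^2+2p_T^2}.
\end{equation}
Keeping only this spin state in the first line of Eq.~(\ref{F}) gives
\begin{equation}
F\ge\frac{32\,p_T^2}{m^2+2p_T^2}\,N
\end{equation}
at every point of phase space. For $p_T\ge m$, at least two thirds of the vector
term $8(1+\beta^2)N$ survives, for scalars of either color representation.

To summarize, we have determined the full extent of the $Z'$-Higgs cancellation
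proposed in Ref.~\cite{KOY}. For any color-singlet scalar sector, the suppression
of the same sign top pair production is at most $3+3\rho/2+9\rho^2/32$. This
value is reached at threshold under the condition (\ref{opt}), and
Eq.~(\ref{inf}) gives the exact optimum for a given luminosity. Same sign top
searches therefore limit the flavor changing gauge coupling without any knowledge
of the Higgs potential. Our results are for tree-level $2\to2$ scattering, and do
not cover $s$-channel diquarks or additional vectors whose couplings are out of
phase with that of the $Z'$. They also do not restrict a purely scalar
contribution to $A_{\rm FB}$, because a degenerate scalar-pseudoscalar pair drops
out of $S$ while still contributing to $t\bar t$ production.

\begin{thebibliography}{99}

\bibitem{JMPW} S.~Jung, H.~Murayama, A.~Pierce and J.~D.~Wells,
Phys. Rev. D {\bf 81}, 015004 (2010).

\bibitem{Berger} E.~L.~Berger, Q.-H.~Cao, C.-R.~Chen, C.~S.~Li and H.~Zhang,
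Phys. Rev. Lett. {\bf 106}, 201801 (2011).

\bibitem{ASPV} J.~A.~Aguilar-Saavedra and M.~P\'erez-Victoria,
Phys. Lett. B {\bf 701}, 93 (2011), arXiv:1104.1385.

\bibitem{CMS11} CMS Collaboration, JHEP {\bf 08} (2011) 005, arXiv:1106.2142.

\bibitem{KOY} P.~Ko, Y.~Omura and C.~Yu,
Phys. Rev. D {\bf 85}, 115010 (2012), arXiv:1108.0350.

\bibitem{KOY2} P.~Ko, Y.~Omura and C.~Yu,
JHEP {\bf 01} (2012) 147, arXiv:1108.4005.

\bibitem{Tev} CDF and D0 Collaborations,
Phys. Rev. Lett. {\bf 120}, 042001 (2018).

\bibitem{CFM} M.~Czakon, P.~Fiedler and A.~Mitov,
Phys. Rev. Lett. {\bf 115}, 052001 (2015).

\bibitem{CDF14} CDF Collaboration, Phys. Rev. D {\bf 89}, 092001 (2014).

\bibitem{Ebadi} J.~Ebadi, F.~Elahi, M.~Khatiri and M.~Mohammadi Najafabadi,
arXiv:1806.03463.

\bibitem{Cho} S.~Cho, P.~Ko, J.~Lee, Y.~Omura and C.~Yu, arXiv:1910.05925.

\bibitem{Huang} M.~Huang, Y.~Liu and H.~Zhang, arXiv:2604.14091.

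\bibitem{KOY3} P.~Ko, Y.~Omura and C.~Yu,
Eur. Phys. J. C {\bf 73}, 2269 (2013), arXiv:1205.0407.

\bibitem{CHS} Y.~Cui, Z.~Han and M.~D.~Schwartz, arXiv:1106.3086.

\bibitem{JPW} S.~Jung, A.~Pierce and J.~D.~Wells,
Phys. Rev. D {\bf 83}, 114039 (2011).

\bibitem{ATLAS12} ATLAS Collaboration, JHEP {\bf 04} (2012) 069, arXiv:1202.5520.

\bibitem{CMS12} CMS Collaboration, JHEP {\bf 08} (2012) 110, arXiv:1205.3933.

\bibitem{ATLAS24} ATLAS Collaboration, JHEP {\bf 02} (2025) 084, arXiv:2409.14982.

\end{thebibliography}

\end{document}
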